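\documentclass[preprint,amsmath,amssymb,aps,prd]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\lige}{\mathrm{lige}}
\newcommand{\qe}{\mathrm{qed}}
\newcommand{\probe}{\mathrm{probe}}

\begin{document}

\title{Sharp requirements for detecting light-induced gravitational effects with pulses of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The gravitational field of a laser pulse can in principle be detected through the phase it imprints on a second pulse. Estimates based on homogeneous fields have given two requirements for this measurement: a minimal product of the pulse energies, and an interaction length of $10^{7}$~m, below which photon-photon scattering masks the signal. In this article, both are reexamined for freely propagating pulses, without a paraxial or ray approximation. First, the partial waves of graviton exchange are used to bound the gravitational phase difference for arbitrary pulse shapes and polarizations. Then, a family of overlapping null pulses is shown to attain this bound asymptotically. For the same family, the Euler-Heisenberg background vanishes identically and the first quantum electrodynamics phase is of eighth order in the inverse electron mass. Both phases are obtained in closed form for a Hopfion pump and a short probe, and gravity dominates once the pump radius exceeds $2.1~\mu$m. The energy requirement can therefore be relaxed only by a logarithm, whereas the length requirement is lowered by more than twelve orders of magnitude.
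\end{abstract}

\maketitle

\section{Introduction}

In general relativity, light is a source of gravity. The field of a light beam was first computed by Tolman, Ehrenfest and Podolsky \cite{TEP}, and their analysis has since been extended to laser pulses and diffracting beams \cite{Scully,Ratzel,Schneiter}. Such light-induced gravitational effects (LIGE) remain unobserved, although mechanical \cite{Spengler} and optical \cite{FGM,Mehdi,Aimet,Stefanov} detectors have been studied. An optical detector faces two obstacles. The coupling $\kappa=8\pi G/c^{4}$ is very small, and photons also interact through the vacuum polarization of quantum electrodynamics (QED).

Fillion-Gourdeau and MacLean \cite{FGM} quantified both obstacles for a Mach-Zehnder (MZ) interferometer. For a homogeneous pump field of energy $U$, they found the phase difference $\kappa U/2\lambda_{\probe}$. Comparison with the Heisenberg limit and with the Euler-Heisenberg (EH) refractive index gave two conditions on the probe energy $U_{\probe}$ and the interaction length $L$:
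\begin{align}
UU_{\probe}&>\frac{4\pi\hbar c}{\kappa}\approx1.9\times10^{18}~\mathrm{J}^{2},\label{eq:old1}\\
L&>L_{\min}=\sqrt{\frac{12c_{\qe}}{\kappa}}\approx9.8\times10^{6}~\mathrm{m}.\label{eq:old2}
\end{align}
Here $c_{\qe}=2\alpha^{2}\hbar^{3}/45m^{4}c^{5}$ and $m$ is the electron mass. They also observed that co-propagating plane waves remove the QED background, but remove the signal with it. Apart from a numerical study of e-dipole pulses, other field shapes were left open.

Other optical proposals also treat particular beams. In Refs.~\cite{Mehdi,Aimet}, the gravitationally interacting beams are kept apart and the contact interaction between them is neglected. Overlapping paraxial Gaussian pulses were recently analyzed in Ref.~\cite{Stefanov}, where the QED effects are noted to be larger than the gravitational ones by many orders of magnitude. These works leave two questions unanswered. How large can the gravitational phase be made by shaping the pulses? And must a pair of overlapping pulses that produces this phase also produce an EH background?

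This article answers both questions for a single encounter of free pulses, at first order in $\kappa$. The phase difference is shown to obey
\begin{align}
|\Delta\varphi_{\lige}|\le\frac{2\kappa U}{\lambda_{\probe}}\,\Lambda,\qquad
\Lambda=\ln\left(1+\frac{\Omega D}{c}\right)+\pi+\frac12,\label{eq:main}
\end{align}
where $\Omega$ is the sum of the energy-weighted mean frequencies of the two pulses and $D$ is the displacement between the arms. The coefficient of the logarithm is optimal, and it is approached by pulses whose EH polarization is zero at every point of space-time. In an explicit model of this kind, $L_{\min}$ is replaced by a pump radius of $2.1~\mu$m.

Two known ingredients are used. The first is the graviton-exchange amplitude between photons \cite{BBG,RWM}, whose phase shifts have the logarithmic form familiar from Coulomb and eikonal scattering \cite{Weinberg,tHooft,Bellazzini}. The second is the class of null Maxwell fields that contains the Hopfion \cite{Robinson,Ranada,Kedia}. These fields are known to solve the equations of nonlinear electrodynamics as well \cite{Goulart,Alves}. The contributions of the present work are the bound \eqref{eq:main}, its saturation when the pump and both arms belong to one linear space of null fields, and the evaluation of the QED phase that remains.

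The two-photon formalism is set up in Sec.~\ref{sec:form} and the bound is derived in Sec.~\ref{sec:bound}. Null pulses are treated in Sec.~\ref{sec:null} and the Hopfion model in Sec.~\ref{sec:hopf}. Section~\ref{sec:concl} contains the conclusion. Units with $\hbar=c=\epsilon_{0}=1$ are used, except in the final conditions.

\section{Linearized gravity as a two-photon interaction}\label{sec:form}

At first order in $\kappa$, photons scatter in pairs. The scattering operator is $S=1+i\sum_{i<j}\Phi_{ij}$, where $\Phi$ is a two-photon phase operator. It is built from on-shell amplitudes, so that no choice of gauge or coordinates is involved. Graviton exchange conserves helicity. For equal and opposite helicities, the amplitudes are \cite{BBG,RWM}
\begin{align}
\mathcal{M}_{++}=\kappa s^{2}\left[\frac{1}{\mu^{2}-\hat t}+\frac{1}{\mu^{2}-\hat u}\right],\qquad
\mathcal{M}_{+-}=\kappa\hat u^{2}\left[\frac{1}{\mu^{2}-\hat t}-\frac1s\right],\label{eq:amp}
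\end{align}
where $s,\hat t,\hat u$ are the Mandelstam variables and $\mu\to0$ is an infrared regulator.

The operator $\Phi$ conserves the total four-momentum $P$ of a pair. At fixed $P$, a pair state is a function $\Psi(\bm n)$ of the two helicities and of the direction $\bm n$ of photon 1 in the rest frame \cite{JW}. It is convenient to label the photons and to denote their exchange by $X$. Then $\Phi$ has the kernel $\mathcal{M}/32\pi^{2}$ on the unit sphere, with the usual helicity phases. The $\hat u$-channel term of $\mathcal{M}_{++}$ is left out of this kernel, because it is generated by $X$.

By rotation invariance, $\Phi$ is diagonal in the rest-frame angular momentum $J$. Its eigenvalues are computed in Appendix~\ref{app:pw}:
\begin{align}
\Phi_{J}&=\frac{\kappa s}{4\pi}\left[\ln\frac{\sqrt s}{\mu}-\Gamma_{J}\right],\label{eq:pw}\\
\Gamma_{J}&=\begin{cases}H_{J},&\text{equal helicities, }J\ge0,\\
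\frac12(H_{J-2}+H_{J+2})+\frac1{10}\delta_{J2},&\text{opposite helicities, }J\ge2,\end{cases}\label{eq:Gamma}
\end{align}
where $H_{n}=\sum_{i=1}^{n}1/i$. The same appendix shows that, in all cases,
\begin{align}
\Gamma_{J}=\ln\left(J+\tfrac12\right)+r_{J},\qquad\tfrac15<r_{J}<\tfrac7{10}.\label{eq:r}
\end{align}

Consider now a pump in any quantum state. Let $\psi_{1j}$ be the eigenmodes of its one-photon density matrix and $N_{j}$ their occupations. A probe photon in a normalized mode $\psi_{2}$, orthogonal to the pump modes, forms the pair states $(1+X)\Psi_{j}/\sqrt2$ with $\Psi_{j}=\psi_{1j}\otimes\psi_{2}$. The pump thus shifts its phase by
\begin{align}
\varphi[\psi_{2}]=\sum_{j}N_{j}\langle\Psi_{j}|\Phi(1+X)|\Psi_{j}\rangle.\label{eq:phase}
\end{align}
The modes are assumed regular enough for this expression to be finite at fixed $\mu$. Besides the time delay in the metric of the pump, Eq.~\eqref{eq:phase} includes diffraction, spin effects and the metric sourced by the interference of pump and probe.

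\section{Pulses of arbitrary shape}\label{sec:bound}

\subsection{Model of the Mach-Zehnder interferometer}

Two assumptions are made. First, the probe can be separated from the pump by a filter: for some four-vector $v$ and number $v_{*}$, pump photons have $v\cdot p<v_{*}$ and probe photons have $v\cdot p>v_{*}$. This covers pulses in separate frequency bands and pulses whose directions lie in disjoint circular cones. The pulses may overlap completely in space and time.

Second, the two arms carry the modes $\psi_{2}$ and $W\psi_{2}$, where
\begin{align}
W=e^{i\vartheta(\bm p)},\qquad|\nabla_{\bm p}\vartheta|\le D.\label{eq:W}
\end{align}
Parallel arms with a spatial offset $\bm d$ and a time offset $d^{0}$ correspond to $D=|\bm d|+|d^{0}|$. Relative defocusing and dispersion are also allowed. The observable is
\begin{align}
\Delta\varphi=\varphi[\psi_{2}]-\varphi[W\psi_{2}].
\end{align}

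Let $U$ be the mean pump energy and $\bar\omega=2\pi/\lambda_{\probe}$ the mean probe frequency. Averages over the photon spectra of the pump and the probe define
\begin{align}
\Omega=\frac{\langle\omega_{1}^{2}\rangle}{\langle\omega_{1}\rangle}+\frac{\langle\omega_{2}^{2}\rangle}{\langle\omega_{2}\rangle}.
\end{align}

\subsection{Bounding the induced phase difference}

We fix a pump mode and a total momentum $P$, with laboratory energy $E=\omega_{1}+\omega_{2}$. The direct and exchange terms of Eq.~\eqref{eq:phase} are estimated separately, in units of $\kappa s/4\pi$.

In the direct term, $\ln(\sqrt s/\mu)$ multiplies $\|\Psi\|^{2}$ in both arms and cancels. To compare the two values of $\langle\Gamma\rangle$, note that the laboratory momentum of the probe photon is
\begin{align}
\bm p_{2}=\tfrac12\left(\bm P-E\,\bm n_{\parallel}-\sqrt s\,\bm n_{\perp}\right),
\end{align}
where the components of $\bm n$ refer to the direction of $\bm P$. Since $\sqrt s\le E$, the gradient of $\vartheta$ on the sphere is at most $DE/2$. For fixed helicities, $\bm J$ equals $-i\bm n\times\nabla_{\bm n}$ plus a multiplication operator. Hence $W^{\dagger}\bm JW=\bm J+\bm n\times\nabla_{\bm n}\vartheta$. With $Q=\bm J^{2}+\frac14\ge\frac14$, the triangle inequality gives
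\begin{align}
\langle W\Psi|Q|W\Psi\rangle^{1/2}\le\langle\Psi|Q|\Psi\rangle^{1/2}+\frac{DE}{2}\|\Psi\|\le(1+DE)\langle\Psi|Q|\Psi\rangle^{1/2}.
\end{align}
This holds for every $\Psi$, and also with $W$ replaced by $W^{\dagger}$. Therefore
\begin{align}
(1+DE)^{-2}Q\le W^{\dagger}QW\le(1+DE)^{2}Q.
\end{align}
The logarithm preserves inequalities between positive operators, as follows from $\ln Q=\int_{0}^{\infty}[(1+\sigma)^{-1}-(Q+\sigma)^{-1}]d\sigma$. Using $\frac12\ln Q=\ln(J+\frac12)$ and Eq.~\eqref{eq:r}, we obtain
\begin{align}
\left|\langle W\Psi|\Gamma|W\Psi\rangle-\langle\Psi|\Gamma|\Psi\rangle\right|\le\left[\ln(1+DE)+\tfrac12\right]\|\Psi\|^{2}.\label{eq:direct}
\end{align}

In the exchange term, the filter condition gives $v\cdot(p_{1}-p_{2})<0$ on the support of $\Psi$. In the rest frame, $p_{1}-p_{2}=(0,\sqrt s\,\bm n)$. Thus $\Psi$ is supported in one hemisphere and $X\Psi$ in the opposite one. Because $-\hat t=s|\bm n-\bm n'|^{2}/4$, Eq.~\eqref{eq:amp} bounds the modulus of the kernel by $1/(2\pi|\bm n-\bm n'|^{2})$ in our units, for all helicities and all $\mu$.

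A stereographic projection from a point of the equator maps the hemispheres onto two half-planes. Its conformal factors are absorbed by a unitary rescaling of the wave functions, and the kernel becomes
\begin{align}
\frac{1}{2\pi}\,\frac{1}{(x+x')^{2}+(y-y')^{2}},\qquad x,x'>0.
\end{align}
As a convolution in $y$, this has norm at most its integral, $1/[2(x+x')]$. By Hilbert's inequality, the kernel $1/(x+x')$ has norm $\pi$ on $L^{2}(0,\infty)$. Consequently,
\begin{align}
|\langle\Psi|\Phi X|\Psi\rangle|\le\frac{\kappa s}{4\pi}\,\frac{\pi}{2}\,\|\Psi\|^{2},\label{eq:exch}
\end{align}
and the same estimate holds in the other arm.

Equations~\eqref{eq:direct} and \eqref{eq:exch} are now integrated over $P$ and summed over the $N=\sum_{j}N_{j}$ pump photons. With $s\le4\omega_{1}\omega_{2}$, this yields
\begin{align}
|\Delta\varphi_{\lige}|\le\frac{\kappa N}{\pi}\left\langle\omega_{1}\omega_{2}\left\{\ln[1+D(\omega_{1}+\omega_{2})]+\pi+\tfrac12\right\}\right\rangle.
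\end{align}
Jensen's inequality with the weight $\omega_{1}\omega_{2}$ replaces $\omega_{1}+\omega_{2}$ by $\Omega$, so that
\begin{align}
|\Delta\varphi_{\lige}|\le\frac{\kappa U\bar\omega}{\pi}\left[\ln(1+\Omega D)+\pi+\tfrac12\right].\label{eq:bound}
\end{align}
This proves Eq.~\eqref{eq:main}.

\subsection{Energy required for observing LIGE}

We adopt the criterion of Ref.~\cite{FGM}: the phase difference must exceed the Heisenberg resolution $1/\bar N$, where $\bar N=U_{\probe}/\hbar\bar\omega$. Equation~\eqref{eq:bound} then gives the necessary condition
\begin{align}
UU_{\probe}>\frac{\pi\hbar c}{\kappa\Lambda}\approx\frac{4.8\times10^{17}~\mathrm{J}^{2}}{\Lambda}.\label{eq:energy}
\end{align}
For wavelengths near $1~\mu$m and $D=1$~m, one has $\Lambda\approx20$, and the right-hand side is $2.4\times10^{16}~\mathrm{J}^{2}$. Two pulses of 2~MJ, the energy available at the National Ignition Facility, would need $\Lambda>10^{5}$. No focusing geometry, polarization or temporal profile can close this gap.

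\section{Null pulses}\label{sec:null}

It remains to determine whether Eq.~\eqref{eq:bound} can be approached, and with what QED background. The background vanishes for co-propagating plane waves because their superposition is a null field. This is a local property, for which the pulses only need to share a direction and a helicity at each point. Gravity couples distinct points, so a signal can survive if the shared direction varies in space. A related effect, the deflection of a co-propagating ray by a diffracting beam, was found in Ref.~\cite{Schneiter}.

\subsection{Field model}

Photon momenta are parametrized by $k=\omega+p_{z}$ and $\zeta=(p_{x}+ip_{y})/k$. Then $\omega-p_{z}=k|\zeta|^{2}$, and the invariant measure is $k\,dk\,d^{2}\zeta$. A positive-helicity mode $\psi$ has the field
\begin{align}
\bm F=\bm E+i\bm B&\propto\int k\,dk\,d^{2}\zeta\;\psi(k,\zeta)\,k\,\bm e(\zeta)\,e^{-i(\omega t-\bm p\cdot\bm x)},\\
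\bm e(\zeta)&=\left(1-\zeta^{2},\,i(1+\zeta^{2}),\,-2\zeta\right).
\end{align}
The polarization vectors satisfy $\bm e(\zeta)\cdot\bm e(\zeta')=-2(\zeta-\zeta')^{2}$. For a fixed length $a$, consider the modes
\begin{align}
\psi(k,\zeta)=\sqrt{\frac a\pi}\,g(k)\,e^{-ak|\zeta|^{2}/2},\qquad\int_{0}^{\infty}|g|^{2}dk=1.\label{eq:modes}
\end{align}
They are superpositions of focus wave modes \cite{Ziolkowski}. For $ak\gg1$, they reduce to circularly polarized Gaussian beams with Rayleigh length $a/2$ at every frequency. Their mean frequency is
\begin{align}
\langle\omega\rangle=\tfrac12\left(\bar k+1/a\right),\qquad\bar k=\int_{0}^{\infty}k|g|^{2}dk.\label{eq:mean}
\end{align}

Let $w=x+iy$ and $Z=a+i(t+z)$. The integral over $\zeta$ is Gaussian and $\bm e$ is holomorphic, so
\begin{align}
\bm F\propto\frac{\bm e(iw/Z)}{Z}\int_{0}^{\infty}dk\,k\,g(k)\exp\left\{-\frac k2\left[i(t-z)+\frac{|w|^{2}}{Z}\right]\right\}.\label{eq:field}
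\end{align}
The vector in front does not depend on $g$. Every superposition of these modes therefore has $\bm F\cdot\bm F=0$, that is,
\begin{align}
\bm E^{2}-\bm B^{2}=\bm E\cdot\bm B=0
\end{align}
everywhere. The EH polarization and magnetization vanish with these invariants. More generally, Appendix~\ref{app:local} shows that every local vertex with fewer derivatives than field strengths vanishes on this space of fields.

The pump and the probe are now chosen of the form \eqref{eq:modes}, with the same $a$. Their spectra $g_{1}$ and $g_{2}$ are smooth, non-negative and compactly supported in $(0,\infty)$, and the support of $g_{1}$ lies strictly below that of $g_{2}$. The reference arm has the spectrum $g_{2}(k)e^{ik\tau/2}$, which shifts $t-z$ by $\tau$ in Eq.~\eqref{eq:field}. The arms are thus two time bins on a common axis, as in an unbalanced MZ interferometer. All three pulses lie in the same space of null fields, and the assumptions of Sec.~\ref{sec:bound} hold with $D=|\tau|$.

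\subsection{Gravitational phase difference}

The angular integrals in Eq.~\eqref{eq:phase} are performed in Appendix~\ref{app:pair}. The result is
\begin{align}
\Delta\varphi_{\lige}=\frac{\kappa N}{4\pi a}\int_{0}^{\infty}\frac{d\nu}{\nu}\left(1-\cos\frac{\nu\tau}{2}\right)C(\nu),\label{eq:exact}
\end{align}
where
\begin{align}
C(\nu)={}&\iint dk\,dl\;g_{1}(k)g_{1}(k+\nu)\,g_{2}(l)g_{2}(l+\nu)\nonumber\\
&\times\frac{k(k+l+\nu)}{l+\nu}\left[\frac{l}{k+\nu}+\frac{\nu(k+\nu)}{l(l-k)}\right].\label{eq:C}
\end{align}
The function $C$ is smooth, non-negative and compactly supported, with $C(0)=\bar k_{1}+\bar k_{2}$. The signal is therefore strictly positive for every $\tau\ne0$, in contrast with the plane-wave case.

For large $\tau$, the integral in Eq.~\eqref{eq:exact} equals $C(0)\ln\tau+O(1)$. Using Eq.~\eqref{eq:mean} and $U=N\langle\omega_{1}\rangle$, we get
\begin{align}
\lim_{\tau\to\infty}\frac{\Delta\varphi_{\lige}}{\kappa U\bar\omega\Lambda/\pi}=\frac{a\bar k_{1}+a\bar k_{2}}{(1+a\bar k_{1})(1+a\bar k_{2})}.\label{eq:sharp}
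\end{align}
This tends to one as $a\bar k_{1}\to0$ and $a\bar k_{2}\to\infty$. In that limit, the mean momenta of the pulses are opposite, although their Poynting vectors are parallel at every point.

It follows that the supremum of $|\Delta\varphi_{\lige}|$ at given $U$, $\bar\omega$ and $\Omega D$ is
\begin{align}
[1+o(1)]\,\frac{\kappa U\bar\omega}{\pi}\ln(\Omega D),\qquad\Omega D\to\infty,\label{eq:sup}
\end{align}
whether it is taken over all pulses or only over null pulses. At leading order, removing the EH background costs no signal.

\subsection{Residual QED phase}

For $s\ll m^{2}$, the one-loop amplitude for equal helicities is [Ref.~\cite{ACS}, Eq.~(2.22)]
\begin{align}
\mathcal{M}^{\qe}_{++}=\alpha^{2}\left[\frac{11s^{2}}{45m^{4}}+\frac{4s^{3}}{315m^{6}}+\frac{s^{2}(91s^{2}-50\hat t\hat u)}{18900m^{8}}+O(m^{-10})\right].\label{eq:qedamp}
\end{align}
It is already symmetrized, so $\mathcal{M}^{\qe}_{++}/32\pi^{2}$ is the kernel of $\Phi(1+X)$. Helicity-changing amplitudes do not contribute to Eq.~\eqref{eq:phase} for our modes. Since $\hat t\hat u=s^{2}[1-P_{2}(\bm n\cdot\bm n')]/6$, the displayed terms act only on $J=0$ and $J=2$. The eigenvalue for $J=2$ is
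\begin{align}
\frac{1}{16\pi}\int_{-1}^{1}P_{2}(\cos\theta)\,\mathcal{M}^{\qe}_{++}\,d\cos\theta=\frac{\alpha^{2}s^{4}}{90720\,\pi m^{8}}.\label{eq:J2}
\end{align}

The pair state of two null pulses has azimuthal quantum number 2 in its rest frame (Appendix~\ref{app:pair}). It has no $J=0$ component, so the orders $m^{-4}$ and $m^{-6}$ drop out in each arm. Projecting on $J=2$ gives the leading QED phase of the arm with offset $\tau$:
\begin{align}
\varphi_{\qe}(\tau)=\frac{N\alpha^{2}}{126\pi m^{8}a^{4}}\int_{0}^{\infty}\frac{dK}{K}\left|\int_{0}^{K}dk\,k(K-k)\,g_{1}(k)g_{2}(K-k)\,e^{-ik\tau/2}\right|^{2}.\label{eq:qedphase}
\end{align}
This order of suppression is the best possible for pulses of definite helicity. As shown in Appendix~\ref{app:opt}, their one-loop phase in an arm is always non-zero at order $m^{-4}$ or at order $m^{-8}$.

\section{Hopfion model}\label{sec:hopf}

\subsection{Closed forms and scaling laws}

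The pump spectrum $g_{1}(k)=\sqrt{b^{3}/2}\,k\,e^{-bk/2}$ gives
\begin{align}
\bm F\propto\frac{\left(Z^{2}+w^{2},\,i(Z^{2}-w^{2}),\,-2iwZ\right)}{\left\{|w|^{2}+Z[b+i(t-z)]\right\}^{3}}.\label{eq:hopf}
\end{align}
This is the Hopfion \cite{Ranada,Kedia}, boosted along $z$ if $a\ne b$. Its transverse radius is $R=\sqrt{ab}$ and its energy is $U=N(3a+b)/2ab$. For $a=b$, its energy density at $t=0$ is proportional to $(|\bm x|^{2}+a^{2})^{-4}$, and the undelayed probe crosses this maximum.

The probe is taken short: $g_{2}(l)=q^{-1/2}\chi(l/q)$, with $\chi$ supported in $[1,2]$ and $qa,qb\gg1$. We keep $q/a\ll m^{2}$ so that Eq.~\eqref{eq:qedamp} applies. To meet the filter condition, the exponential tail of $g_{1}$ is cut off smoothly so that it vanishes for $k\ge q/2$. This leaves the field null. The integrals \eqref{eq:exact} and \eqref{eq:qedphase} converge at $k=0$, so no lower cutoff is needed.

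To leading order in $q$, one has $\bar k_{2}=2\bar\omega$, and dominated convergence in Eq.~\eqref{eq:C} gives
\begin{align}
\frac{C(\nu)}{\bar k_{2}}\to\int_{0}^{\infty}dk\,\frac{k}{k+\nu}\,g_{1}(k)g_{1}(k+\nu)=e^{-b\nu/2}.
\end{align}
With $\eta=1+\tau^{2}/b^{2}$, Eq.~\eqref{eq:exact} becomes
\begin{align}
\Delta\varphi_{\lige}=\frac{\kappa N\bar k_{2}}{8\pi a}\ln\eta=\frac{\kappa U}{\lambda_{\probe}}\,\frac{b}{3a+b}\,\ln\eta.\label{eq:hopfgrav}
\end{align}

This result can be checked against the classical time delay. For a ray with tangent $\ell^{\mu}=(1,0,0,1)$, the length change is $\Delta L=\frac12\int h_{\mu\nu}\ell^{\mu}\ell^{\nu}dz$. Integrating the linearized Einstein equation along the ray gives $-\nabla_{\perp}^{2}\Delta L=\kappa\int T_{\mu\nu}\ell^{\mu}\ell^{\nu}dz$. On the plane $t-z=\tau$, Eq.~\eqref{eq:hopf} makes the last integral proportional to $|w|^{4}/(\eta R^{2}+|w|^{2})^{5}$, with total weight $U-P_{z}=N/a$. The offset thus dilates the source by $\sqrt\eta$. Its logarithmic potential on the axis drops by $(\kappa N/4\pi a)\ln\eta$, and multiplication by $\bar\omega$ reproduces Eq.~\eqref{eq:hopfgrav}.

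In the same limit, Eq.~\eqref{eq:qedphase} reduces to
\begin{align}
\varphi_{\qe}(\tau)=\frac{N\alpha^{2}\bar k_{2}}{126\pi m^{8}a^{4}}\left|\int_{0}^{\infty}dk\,k\,g_{1}(k)e^{-ik\tau/2}\right|^{2}=\frac{64N\alpha^{2}\bar k_{2}}{63\pi m^{8}a^{4}b^{3}}\,\eta^{-3}.
\end{align}
The pump energy and the probe wavelength cancel in the ratio of background to signal:
\begin{align}
\frac{\Delta\varphi_{\qe}}{\Delta\varphi_{\lige}}=\left(\frac{R_{*}}{R}\right)^{6}\frac{1-\eta^{-3}}{3\ln\eta},\qquad R_{*}^{6}=\frac{512\alpha^{2}}{21\kappa m^{8}}.\label{eq:ratio}
\end{align}

\subsection{Revised conditions for detection}

Because $1-\eta^{-3}\le3\ln\eta$, gravity dominates for every non-zero offset as soon as
\begin{align}
R>R_{*}=\left[\frac{320}{7}\,L_{\min}^{2}\left(\frac{\hbar}{mc}\right)^{4}\right]^{1/6}\approx2.1~\mu\mathrm{m}.\label{eq:Rstar}
\end{align}
Conditions \eqref{eq:old1} and \eqref{eq:old2} are thus replaced by the following statements.
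\begin{enumerate}
\item The condition $UU_{\probe}>\pi\hbar c/\kappa\Lambda$ is necessary for all pulse shapes. Its constant cannot be increased, even for pulses free of the EH background.
\item For a Hopfion pump and a short null probe, the condition $R>R_{*}$ is sufficient for LIGE to exceed the QED phase difference.
\end{enumerate}
As an illustration, take $a=b=1$~mm and $c\tau=10$~m. Equation~\eqref{eq:hopfgrav} gives $\Delta\varphi_{\lige}\approx4.6\,\kappa U/\lambda_{\probe}$, nine times the homogeneous-field value at the same energy. The Heisenberg criterion is met at $UU_{\probe}\approx2.1\times10^{17}~\mathrm{J}^{2}$, and the ratio \eqref{eq:ratio} is $2\times10^{-18}$.

We end this section with the range of validity of these results. First, the pulses propagate freely and meet once. The gravity and the motion of the optical elements are not included. Cavities, in which many encounters accumulate \cite{Mehdi}, and mechanical detectors \cite{Spengler} are not subject to Eq.~\eqref{eq:energy}.

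Second, the QED phase was computed at one loop, for $s\ll m^{2}$ and for fields well below the Schwinger field. The last two conditions are compatible with the required energies. If all lengths are multiplied by $\sigma$ at fixed pulse energies, $\bar N\Delta\varphi_{\lige}$ is unchanged, while $s$, the field strength and the ratio \eqref{eq:ratio} decrease as $\sigma^{-2}$, $\sigma^{-3/2}$ and $\sigma^{-6}$. Photon pairs can still scatter spontaneously out of the null modes, but this is an effect of order $\alpha^{4}m^{-8}$.

Third, the cancellation requires very pure modes. The EH phase is quadratic in the mode error, so an error of relative amplitude $\varepsilon$ restores it at order $\varepsilon^{2}$. Dimensional analysis suggests a tolerance $\varepsilon\lesssim R/L_{\min}$ for $a\sim b$. This is only an estimate, but it indicates that Eq.~\eqref{eq:Rstar} removes an obstacle of principle and does not by itself provide a practical design.

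\section{Conclusion}\label{sec:concl}

In this work, the interferometric detection of LIGE was analyzed through the partial waves of a photon pair. The gravitational phase shift depends logarithmically on the angular momentum. This led to a bound on the signal for pulses of arbitrary shape, with an optimal leading constant. The energy requirement found for homogeneous fields is therefore general, up to the factor $4\Lambda$.

The length requirement is not general. For equal helicities, the EH phase comes from the $J=0$ wave alone, and this wave is absent when the pump and both arms belong to one space of null fields. Such pulses overlap, approach the maximal gravitational signal and have a QED phase of order $m^{-8}$. For a Hopfion pump, the crossover between QED and gravity moves from the size of the Earth to about two micrometers.

The optimal additive constant in $\Lambda$ has not been determined, and other null pulses may have a crossover radius smaller than $R_{*}$. It would also be useful to know whether a resonator can preserve the null structure over many round trips, since repeated encounters are a natural way around the energy bound.

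\appendix

\section{Partial waves of graviton exchange}\label{app:pw}

Let $y=-\hat u/s$ and $\epsilon=\mu^{2}/s$. The eigenvalues are $\Phi_{J}=(8\pi)^{-1}\int_{0}^{1}d^{J}\mathcal{M}\,dy$. The Wigner function is $d^{J}_{00}=P_{J}(2y-1)$ for equal helicities and $d^{J}_{22}=y^{2}P^{(0,4)}_{J-2}(2y-1)$ for opposite helicities. The $\hat t$-channel term is then $\kappa s/8\pi$ times
\begin{align}
\int_{0}^{1}\frac{p(y)\,dy}{1-y+\epsilon}=\ln\frac1\epsilon+\int_{0}^{1}\frac{p(y)-1}{1-y}\,dy+o(1),\label{eq:fp}
\end{align}
where $p(y)=y^{j}P_{n}^{(0,j)}(2y-1)$ and $(n,j)=(J,0)$ or $(J-2,4)$. Rodrigues' formula reads
\begin{align}
p(y)=\frac{(-1)^{n}}{n!}\frac{d^{n}}{dy^{n}}\left[y^{n+j}(1-y)^{n}\right].
\end{align}
For $\delta>0$, integrating by parts $n$ times gives
\begin{align}
\int_{0}^{1}p(y)(1-y)^{\delta-1}dy&=\frac1\delta\prod_{i=1}^{n}\left(1-\frac\delta i\right)\prod_{i=1}^{n+j}\left(1+\frac\delta i\right)^{-1}\nonumber\\
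&=\frac1\delta-H_{n}-H_{n+j}+O(\delta).
\end{align}
The last integral in Eq.~\eqref{eq:fp} is therefore $-H_{n}-H_{n+j}$. For opposite helicities, the $s$ channel adds $-\int_{0}^{1}p\,dy=-\delta_{J2}/5$. This proves Eqs.~\eqref{eq:pw} and \eqref{eq:Gamma}.

Since $1/n<\ln[(n+\frac12)/(n-\frac12)]$, the sequence $H_{n}-\ln(n+\frac12)$ decreases from $\ln2\approx0.693$ to Euler's constant $\gamma\approx0.577$. This gives Eq.~\eqref{eq:r} for equal helicities. For opposite helicities, $r_{2}=137/120-\ln(5/2)\approx0.225$. For $J\ge3$, the concavity of $H_{n}$ gives $r_{J}\le\ln2$, while
\begin{align}
r_{J}\ge\gamma+\frac12\ln\left[1-\frac{4}{(J+\frac12)^{2}}\right]\ge\gamma+\frac12\ln\frac{33}{49}>0.37.
\end{align}

\section{Pair state of two null pulses}\label{app:pair}

The invariant mass of a pair is given by $s=k_{1}k_{2}|\zeta_{1}-\zeta_{2}|^{2}$. Introduce
\begin{align}
K=k_{1}+k_{2},\quad\xi=\frac{k_{1}}{K},\quad\zeta_{c}=\xi\zeta_{1}+(1-\xi)\zeta_{2},\quad\beta=\arg(\zeta_{1}-\zeta_{2}).
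\end{align}
The variables $(K,\zeta_{c},s)$ fix the total momentum, and
\begin{align}
k_{1}|\zeta_{1}|^{2}+k_{2}|\zeta_{2}|^{2}&=K|\zeta_{c}|^{2}+s/K,\\
k_{1}k_{2}\,dk_{1}dk_{2}\,d^{2}\zeta_{1}d^{2}\zeta_{2}&=\tfrac12K\,dK\,d^{2}\zeta_{c}\,ds\,d\xi\,d\beta.
\end{align}
The null rotation $\zeta\to\zeta-\zeta_{c}$, followed by a boost along $z$, brings the pair to rest without changing $\xi$ or $\beta$. In that frame, $\bm n$ has azimuth $\beta$ and polar cosine $2\xi-1$. Hence $d^{2}n=2\,d\xi\,d\beta$ and
\begin{align}
|\bm n-\bm n'|^{2}=4\left|\sqrt{\xi'(1-\xi)}\,e^{i\beta}-\sqrt{\xi(1-\xi')}\,e^{i\beta'}\right|^{2}.
\end{align}

For positive helicities, the amplitude for $12\to34$ is $\mathcal{M}_{++}$ times the phase of $(\bm e_{3}\cdot\bm e_{4})^{*}(\bm e_{1}\cdot\bm e_{2})$. Since $\bm e_{1}\cdot\bm e_{2}=-2(\zeta_{1}-\zeta_{2})^{2}$, the scalar kernels of the main text act on
\begin{align}
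\Psi&=e^{2i\beta}\psi_{1}\psi_{2}=\frac a\pi\,e^{-a(K|\zeta_{c}|^{2}+s/K)/2}\,G(\xi)\,e^{2i\beta},\label{eq:pair}\\
G(\xi)&=g_{1}(\xi K)\,g_{2}\big((1-\xi)K\big).
\end{align}
The factor $e^{2i\beta}$ excludes $J<2$. The exchange $X$ replaces $G(\xi)$ by $G(1-\xi)$, and the offset multiplies $G$ by $e^{i(1-\xi)K\tau/2}$. For a rotation-invariant operator proportional to $s^{j}$, the integrals over $\zeta_{c}$, $s$ and $\beta$ leave the measure
\begin{align}
j!\,(K/a)^{j}\,K\,dK\,d\xi.\label{eq:measure}
\end{align}

For gravity, $j=1$. The Fourier series of the Poisson kernel gives
\begin{align}
V(\xi,\xi')=\int_{0}^{2\pi}\frac{2\,e^{2i(\beta'-\beta)}\,d\beta'}{2\pi|\bm n-\bm n'|^{2}}=\frac{1}{2|\xi-\xi'|}\,\frac{\xi_{<}(1-\xi_{>})}{\xi_{>}(1-\xi_{<})},
\end{align}
where $\xi_{<}$ and $\xi_{>}$ are the smaller and the larger argument. Kernels of this type are familiar from light-cone evolution equations \cite{LB}. In the difference between the arms, the singularity at $\xi=\xi'$ cancels and $\mu$ can be set to zero:
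\begin{align}
\Delta\varphi_{\lige}={}&\frac{\kappa N}{4\pi a}\int K^{2}dK\iint d\xi\,d\xi'\left[V(\xi,\xi')+V(\xi,1-\xi')\right]\nonumber\\
&\times G(\xi)G(\xi')\left[1-\cos\frac{K\tau(\xi-\xi')}{2}\right].
\end{align}
Here $\xi,\xi'<\frac12$ on the support of $G$. The integrand is symmetric, so we restrict it to $\xi'>\xi$ and double it. The substitution $k=\xi K$, $\nu=(\xi'-\xi)K$, $l=(1-\xi')K$ has $K^{2}dK\,d\xi\,d\xi'=dk\,d\nu\,dl$ and yields Eqs.~\eqref{eq:exact} and \eqref{eq:C}.

For QED, $j=4$. The normalized $J=2$ wave with azimuthal factor $e^{2i\beta}$ is $\sqrt{30}\,\xi(1-\xi)$. Equations~\eqref{eq:J2} and \eqref{eq:measure} give
\begin{align}
\varphi_{\qe}(\tau)=\frac{24\cdot30\,N\alpha^{2}}{90720\,\pi m^{8}a^{4}}\int K^{5}dK\left|\int_{0}^{1}d\xi\,\xi(1-\xi)\,G(\xi)\,e^{-i\xi K\tau/2}\right|^{2},
\end{align}
which is Eq.~\eqref{eq:qedphase}.

\section{Local vertices on null pulses}\label{app:local}

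In two-component notation, every superposition of the fields \eqref{eq:field} has the Maxwell spinor $F_{AB}=f\,o_{A}o_{B}$, where $f$ is a scalar function and $o=(Z,iw)$. The spinor $o$ is a constant plus $i$ times the first column of the matrix $t+\bm x\cdot\bm\sigma$. Hence $\partial_{AA'}o_{B}=\epsilon_{AB}\pi_{A'}$ with a constant spinor $\pi_{A'}$.

Consider a Lorentz scalar with $n$ factors $F_{AB}$, $\bar n$ conjugate factors and $r$ derivatives, and expand it by the Leibniz rule. Suppose that $j$ derivatives act on factors $o$ in a given term. Each of them turns its own unprimed index and one $o$ into an $\epsilon$ symbol. There remain $2n-j$ factors $o$ and $r-j$ other unprimed indices, to be contracted in pairs by $\epsilon$ symbols. If $r<2n$, two factors $o$ are contracted together and the term vanishes. The same count applies to primed indices.

A non-zero scalar therefore needs $r\ge2\max(n,\bar n)\ge n+\bar n$. The coefficient of such a vertex scales as $m^{4-2(n+\bar n)-r}$. At any loop order, local four-field vertices thus first survive at order $m^{-8}$, and six-field vertices no earlier than $m^{-14}$. Fields for which all such scalars vanish are classified in Ref.~\cite{OP}.

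\section{The $J=2$ wave cannot be removed}\label{app:opt}

Let $\psi_{1}$ and $\psi_{2}$ be non-zero, rapidly decreasing modes of definite helicity, and let $\Pi_{J}$ project on angular momentum $J$. For opposite helicities, crossing Eq.~\eqref{eq:qedamp} gives a leading amplitude proportional to $\hat u^{2}=s^{2}d^{2}_{22}$. The phase at order $m^{-4}$ is then a positive multiple of $\|s\Pi_{2}\Psi\|^{2}$. For equal helicities, it is a positive multiple of $\|s\Pi_{0}\Psi\|^{2}$. If this vanishes, the phase at order $m^{-8}$ is a positive multiple of $\|s^{2}\Pi_{2}\Psi\|^{2}$. It is thus enough to show that $\Pi_{2}\Psi\ne0$.

Let $\bm f_{1}$ and $\bm f_{2}$ be the positive-frequency electric fields of the two modes. Under a Lorentz transformation, each is multiplied by a complex orthogonal matrix, and the two matrices coincide for equal helicities. The space-time Fourier transform of $f_{1i}f_{2j}$ at momentum $P$ depends linearly on the pair state at $P$, and it is covariant under rest-frame rotations. For equal helicities, its symmetric traceless part therefore depends only on $\Pi_{2}\Psi$. For opposite helicities, the whole tensor does, because it contains spins up to 2 while the pair has $J\ge2$.

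In both cases, $\Pi_{2}\Psi=0$ would imply
\begin{align}
[\bm e(\zeta)\cdot\bm f_{1}]\,[\bm e(\zeta)\cdot\bm f_{2}]=0
\end{align}
at every point and for every $\zeta$. A non-zero vector is orthogonal to $\bm e(\zeta)$ for at most two values of $\zeta$, so $\zeta$ can be chosen such that neither factor vanishes identically. Both factors are continuous boundary values of bounded holomorphic functions in the forward tube. Their product cannot then vanish on all of space-time, which is a contradiction.

\end{document}
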